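\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\p}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\E}{\mathbf E}
\newcommand{\bs}{\mathbf s}
\newcommand{\bt}{\mathbf t}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\Def}{\operatorname{def}}
\newcommand{\dd}{\operatorname{d}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\ind}{\operatorname{ind}}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{NoNumberTheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\title{A Short Proof of Monin's Theorem on Overdetermined Systems of Equations}
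\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider base-point free linear series $E_1,\ldots,E_k$ on an irreducible variety, such that the generic system $s_1=\ldots=s_k=0$ with $s_i\in E_i$ has no roots. Monin described the zero set of a system which is generic among those that do have a root: the essential equations cut out one fiber of their Kodaira map, and the other equations behave on this fiber as generic ones. We prove this theorem by counting, in two ways, the dimension of a family of systems with two marked roots. The only result we quote is the theorem on the dimension of fibers, so the proof works in every characteristic. The Kaveh--Khovanskii consistency criterion and the uniqueness of the essential subcollection, on which the original proof relies, come out as corollaries.
\end{abstract}

\tableofcontents

\section{Introduction}

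Fix an irreducible algebraic variety $X$ and a collection $\cE=(E_1,\ldots,E_k)$ of finite dimensional spaces of sections of line bundles on $X$, none of which has a base point. We view a point $\bs=(s_1,\ldots,s_k)$ of $\E=E_1\times\ldots\times E_k$ as the system of equations
\[
s_1=\ldots=s_k=0
\]
and write $Z_\bs\subset X$ for its set of roots. A system is \emph{consistent} if it has a root, and the closure $R_\cE\subset\E$ of the set of such systems is the \emph{consistency variety}. The collection $\cE$ is \emph{generically consistent} if $R_\cE=\E$, and \emph{overdetermined} otherwise. A property holds for the \emph{generic} point of an irreducible variety if it holds on a dense Zariski open subset.

Each subcollection $J\subset\{1,\ldots,k\}$ has a Kodaira map $\Phi_J$, and its \emph{defect} is $\dim\Phi_J(X)-|J|$. An \emph{essential} subcollection is one which is minimal by inclusion among those of smallest defect. The subject of this paper is the following result, proved by Monin over $\C$.

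\begin{NoNumberTheorem}[{\cite[Theorem 3.1]{Mon19}}]
Suppose that $\cE$ is overdetermined and $J$ is its essential subcollection. For generic $\bs\in R_\cE$, the set $Z_\bs$ is cut out on a single fiber of $\Phi_J$ by generic members of the series $E_i$, $i\notin J$.
\end{NoNumberTheorem}

The theorem turns questions about generic non-empty zero sets into questions about generic complete intersections. On tori and spherical varieties many of the latter can be answered in terms of polytopes.

\smallskip
\noindent
{\bf Resultants and the original proof.}
For $\dim X+1$ very ample series, $R_\cE$ is the resultant hypersurface of \cite{GKZ}. For Laurent polynomials, its codimension and the role of essential subcollections were found by Sturmfels \cite{St94}, and the theorem above was proved in \cite{Mon17}. Kaveh and Khovanskii \cite{KK16} showed that a collection on a complex quasi-projective variety is generically consistent exactly when no defect is negative. The corresponding criterion for multidegrees holds over any field \cite{CCLMZ20}.

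The proof in \cite{Mon19} has several stages. Defects are first expressed through distributions on the smooth part of $X$. A structure theorem for collections of vector subspaces, taken from \cite{Mon17}, is then combined with the criterion of \cite{KK16}. This gives consistency on the fibers of $\Phi_J$ and the codimension of $R_\cE$. Finally, after a reduction to injective collections, a separate argument shows that the remaining essential equations single out one root of a square subsystem.

\smallskip
\noindent
{\bf Plan of the paper, the new argument and its sources.}
We replace all of these stages by one dimension count. Take two roots $x,z$ of a generic consistent system, and let $I$ be the set of indices $i$ for which $E_i$ does not separate $x$ from $z$. In Section~\ref{consvar} we count the triples $(x,\bs,z)$ in two orders and obtain
\[
\codim R_\cE\le-\Def(I).
\]
The opposite inequality is easy, and holds for every subcollection. So $I$ has the smallest possible defect, and this defect is $-\codim R_\cE$. In Section~\ref{zerogen} we apply this conclusion to $\cE$ and to its essential subcollection, which gives Monin's theorem in the precise form of Theorem~\ref{main}. Section~\ref{hom} is not part of the proof. There we recover Monin's consequences for homogeneous spaces, spherical varieties and tori.

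Apart from the extension to positive characteristic, the statements below are due to the authors cited above; our contribution is the proof. Systems with two marked roots are a classical tool, used for instance in Jouanolou's treatment of Bertini's theorem \cite{Jou83} and in Zhizhin's work on irreducibility of toric complete intersections \cite{Zhi24}. The closest argument we know is that of Osserman and Trager \cite[Section 3]{OT19}. They intersect a subvariety $X$ of a product of projective spaces with linear spaces of total codimension $\dim X+1$, sort the intersection points by the factors in which they agree with a fixed point, and bound each stratum. This tells them when the incidence locus is a hypersurface. They also prove, under strict inequalities and in characteristic zero, that the incidence correspondence has degree one over it. The upper bound~\eqref{second} below is the same kind of estimate as theirs. We apply it to an irreducible component whose dimension is known exactly in terms of the unknown number $\codim R_\cE$. As a result the count needs no hypothesis on $k$ or on the defects, and a single comparison determines both the codimension and the zero set.

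\section{Consistency variety of a collection of linear series}\label{consvar}

This section fixes the notation and carries out the dimension count.

\subsection{Background}

In Sections~\ref{consvar} and~\ref{zerogen} the ground field is algebraically closed, of any characteristic. Varieties need not be complete or quasi-projective. Zero sets and fibers are regarded as sets of closed points. We use the following standard fact.

\begin{Theorem}[{\cite[I.8, Theorem 3]{Mum}}]\label{fibdim}
If $f:A\to B$ is a dominant morphism of irreducible varieties, then the generic fiber of $f$ is non-empty and of pure dimension $\dim A-\dim B$.
\end{Theorem}

In particular, the image under $f$ of a dense open subset of $A$ contains a dense open subset of $B$. Applying the theorem to each component, we also see that $\dim A\le\dim B+e$ for any morphism of varieties $A\to B$ whose fibers have dimension at most $e$.

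Put $n=\dim X$ and $N=\dim\E$. Since $E_i$ has no base points, the sections vanishing at a point $x$ form a hyperplane $\Phi_i(x)\subset E_i$. This defines the \emph{Kodaira map} $\Phi_i:X\to\p(E_i^*)$. For $I\subset\{1,\ldots,k\}$ put
\[
\cE_I=(E_i)_{i\in I},\qquad \E_I=\prod_{i\in I}E_i,\qquad \Phi_I=(\Phi_i)_{i\in I}:X\to\prod_{i\in I}\p(E_i^*).
\]
Let $Y_I$ be the closure of $\Phi_I(X)$ and let $\tau_I=\dim Y_I$; for $I=\varnothing$ the variety $Y_I$ is a point. In \cite{KK16,Mon19}, $\Phi_I$ is the Kodaira map of the product of the series $E_i$, $i\in I$. The two maps agree after the Segre embedding and the linear embedding dual to multiplication of sections, so they have the same fibers and isomorphic images.

\begin{Definition}
The \emph{defect} of $I$ is $\Def(I)=\tau_I-|I|$, and $\dd(\cE)$ is the minimum of all defects. A subcollection $J$ is \emph{essential} if $\Def(J)=\dd(\cE)$ and every proper subset of $J$ has larger defect. The collection $\cE$ is \emph{essential} if $\{1,\ldots,k\}$ is.
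\end{Definition}

An essential subcollection $J$ clearly exists; we do not assume that it is unique. The defect of $I$ depends only on $\cE_I$. Hence $\cE_J$ is an essential collection and $\dd(\cE_J)=\dd(\cE)$.

The \emph{incidence variety}
\[
\widetilde R_\cE=\{(x,\bs)\in X\times\E \mid s_i\in\Phi_i(x)\text{ for all }i\}
\]
is a vector bundle of rank $N-k$ over $X$, so it is irreducible of dimension $n+N-k$. Its projection to $R_\cE$ is dominant, with fibers $Z_\bs$. Thus $R_\cE$ is irreducible. Writing $c=\codim R_\cE$, we get from Theorem~\ref{fibdim} that
\begin{equation}\label{pure}
Z_\bs\text{ is non-empty and of pure dimension }n-k+c\text{ for generic }\bs\in R_\cE .
\end{equation}

\subsection{Codimension of the consistency variety}

Our first goal is the following formula \cite[Theorem 2.4]{Mon19}. It contains the criterion of \cite{KK16} as the case $c=0$.

\begin{Theorem}\label{codim}
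For every collection $\cE$ one has $\codim R_\cE=-\dd(\cE)$.
\end{Theorem}

Systems with one marked root give a lower bound for $c$.

\begin{Lemma}\label{oneroot}
For every $I\subset\{1,\ldots,k\}$ one has $c\ge-\Def(I)$.
\end{Lemma}

\begin{proof}
The pairs $(y,\bs)\in Y_I\times\E$ such that $s_i$ lies in the hyperplane $y_i$ for all $i\in I$ form a variety of dimension $\tau_I+N-|I|$. Its projection to $\E$ contains every consistent system. So $N-c\le N+\Def(I)$.
\end{proof}

For the upper bound we mark a second root. Let
\[
T=\{(x,\bs,z)\in\widetilde R_\cE\times X\mid z\in Z_\bs\}.
\]
The fiber of the projection $T\to\widetilde R_\cE$ over $(x,\bs)$ is $Z_\bs$. Call an irreducible component $W$ of $T$ \emph{dominant} if it dominates $\widetilde R_\cE$, and put
\[
I(W)=\{i\mid \Phi_i(x)=\Phi_i(z)\text{ for all }(x,\bs,z)\in W\}.
\]

\begin{Proposition}\label{tworoots}
For every dominant component $W$ one has $c=-\Def(I(W))$.
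\end{Proposition}

\begin{proof}
Write $I=I(W)$. By Theorem~\ref{fibdim} there is a dense open $U\subset X$ such that the fiber of $\Phi_I$ through each point of $U$ has dimension $n-\tau_I$. Let $W^\circ$ consist of the points $(x,\bs,z)\in W$ which lie on no other component of $T$, have $x\in U$, and have $\Phi_i(x)\ne\Phi_i(z)$ for all $i\notin I$. Each of these conditions is open and holds somewhere on $W$; for the second one, note that $W$ dominates $X$. So $W^\circ$ is dense in $W$ and open in $T$.

\emph{Choose $(x,\bs)$ first.} The fiber of $W^\circ$ over a generic $(x,\bs)\in\widetilde R_\cE$ is a non-empty open subset of $Z_\bs$. By~\eqref{pure} it has dimension $n-k+c$. Therefore
\begin{equation}\label{first}
\dim W=(n+N-k)+(n-k+c)=2n+N-2k+c.
\end{equation}

\emph{Choose $(x,z)$ first.} On $W^\circ$ we have $x\in U$ and $\Phi_I(z)=\Phi_I(x)$, and such pairs form a variety of dimension at most $n+(n-\tau_I)$. Once the pair is fixed, $s_i$ must lie in $\Phi_i(x)\cap\Phi_i(z)$. This subspace of $E_i$ has codimension $1$ for $i\in I$ and codimension $2$ for $i\notin I$. Therefore
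\begin{equation}\label{second}
\dim W\le(2n-\tau_I)+(N-2k+|I|)=2n+N-2k-\Def(I).
\end{equation}
Together, \eqref{first} and~\eqref{second} give $c\le-\Def(I)$. Lemma~\ref{oneroot} gives the opposite inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{codim}]
The projection $T\to\widetilde R_\cE$ is onto, since one may take $z=x$. So a dominant component $W$ exists. By Lemma~\ref{oneroot} and Proposition~\ref{tworoots},
\[
-\dd(\cE)\le c=-\Def(I(W))\le-\dd(\cE).\qedhere
\]
\end{proof}

\section{Generic non-empty zero set}\label{zerogen}

We now read off the zero set from the same count, first for essential collections and then in general.

\subsection{Essential collections}

\begin{Proposition}\label{esszero}
Let $\cE$ be essential and write $\Phi=\Phi_{\{1,\ldots,k\}}$. Then $Z_\bs=\Phi^{-1}(\Phi(x))$ for generic $(x,\bs)\in\widetilde R_\cE$.
\end{Proposition}

\begin{proof}
By Proposition~\ref{tworoots} and Theorem~\ref{codim}, every dominant component $W$ has $\Def(I(W))=\dd(\cE)$. Since $\cE$ is essential, this forces $I(W)=\{1,\ldots,k\}$. A generic $(x,\bs)$ lies outside the images of the finitely many other components of $T$. So for each $z\in Z_\bs$ the triple $(x,\bs,z)$ lies on a dominant component, and $\Phi(z)=\Phi(x)$. Conversely, if $\Phi(z)=\Phi(x)$, then $s_i\in\Phi_i(x)=\Phi_i(z)$ for all $i$, so $z\in Z_\bs$.
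\end{proof}

\subsection{Arbitrary collections}

Let $J$ be an essential subcollection of $\cE$ and $J^c$ its complement. We write systems as $\bs=(\bt,\bu)\in\E_J\times\E_{J^c}$. For $y\in Y_J$ put
\[
F_y=\Phi_J^{-1}(y),\qquad Z_{y,\bu}=\{x\in F_y\mid \bu(x)=0\}.
\]
Thus the $Z_{y,\bu}$ are the zero sets of the collection $\cE_{J^c}$ restricted to fibers of $\Phi_J$.

\begin{Theorem}\label{main}
In the notation above:
\begin{itemize}
\item[(i)] $R_\cE=R_{\cE_J}\times\E_{J^c}$.
\item[(ii)] For generic $\bt\in R_{\cE_J}$, the zero set of $\bt$ is a single non-empty fiber $F_{y(\bt)}$. Hence $Z_{(\bt,\bu)}=Z_{y(\bt),\bu}$ for every $\bu\in\E_{J^c}$.
\item[(iii)] Generic systems $(\bt,\bu)\in R_\cE$ correspond to generic pairs $(y,\bu)$. Precisely, let $V\subset R_\cE$ and $\Omega\subset Y_J\times\E_{J^c}$ be any dense open subsets. Then the generic $(\bt,\bu)\in R_\cE$ satisfies $(y(\bt),\bu)\in\Omega$, and the generic point of $Y_J\times\E_{J^c}$ equals $(y(\bt),\bu)$ for some $(\bt,\bu)\in V$.
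\item[(iv)] For generic $y\in Y_J$, the restriction of $\cE_{J^c}$ to $F_y$ is generically consistent.
\end{itemize}
\end{Theorem}

\begin{proof}
(i) A subsystem of a consistent system is consistent, so $R_\cE\subset R_{\cE_J}\times\E_{J^c}$. Both sides are closed and irreducible. By Theorem~\ref{codim} both have codimension $-\dd(\cE)=-\dd(\cE_J)$, so they are equal.

(ii) Proposition~\ref{esszero}, applied to $\cE_J$, gives a dense open $O\subset\widetilde R_{\cE_J}$ such that $Z_\bt=F_{\Phi_J(x)}$ for all $(x,\bt)\in O$. The projection of $O$ contains a dense open subset of $R_{\cE_J}$.

(iii) On the irreducible variety $O\times\E_{J^c}$ consider the morphisms
\[
\alpha(x,\bt,\bu)=(\bt,\bu),\qquad \beta(x,\bt,\bu)=(\Phi_J(x),\bu)=(y(\bt),\bu).
\]
By (i), $\alpha$ is a dominant map to $R_\cE$. Since $O$ dominates $X$, $\beta$ is a dominant map to $Y_J\times\E_{J^c}$. Hence $\alpha(\beta^{-1}(\Omega))$ and $\beta(\alpha^{-1}(V))$ contain dense open subsets of $R_\cE$ and of $Y_J\times\E_{J^c}$ respectively.

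(iv) By~\eqref{pure} we may choose $V$ in (iii) to consist of consistent systems. Then $Z_{y,\bu}\ne\varnothing$ on a dense open subset of $Y_J\times\E_{J^c}$. For generic $y$ this subset meets $\{y\}\times\E_{J^c}$ in a dense open set.
\end{proof}

This completes the proof of the theorem stated in the introduction. The uniqueness of $J$ was not used, and we can now deduce it.

\begin{Corollary}
The essential subcollection is unique.
\end{Corollary}

\begin{proof}
Let $J_1,J_2$ be essential and $I=J_1\cap J_2$. By Theorem~\ref{main}(i), $R_\cE$ is invariant under translations by $\E_{J_1^c}$ and by $\E_{J_2^c}$, hence by $\E_{I^c}$. It contains $(\bt,0)$ for every consistent $\bt\in\E_I$, so $R_\cE=R_{\cE_I}\times\E_{I^c}$. Theorem~\ref{codim} gives $\dd(\cE_I)=\dd(\cE)$. Thus some subset of $I$ has defect $\dd(\cE)$, and minimality forces $J_1=I=J_2$.
\end{proof}

\section{Equivariant linear series}\label{hom}

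For completeness we derive the applications in \cite[Theorems 4.1, 4.2 and 5.2]{Mon19} from Theorem~\ref{main}. The deductions follow Monin's. In this section the ground field is $\C$.

\subsection{Homogeneous and spherical varieties}

Let $G$ be a connected algebraic group and $X=G/H$, with base point $x_0=eH$. Suppose that each $E_i$ is a non-zero $G$-invariant space of sections of a $G$-linearized line bundle. Such a series has no base points, and the Kodaira maps are equivariant. Let $J$ be the essential subcollection, and let $\Gamma\supset H$ be the stabilizer of $y_0=\Phi_J(x_0)$, with identity component $\Gamma^0$. Then $F_{y_0}=\Gamma x_0$. Its connected components are $\gamma_1C,\ldots,\gamma_rC$ for suitable $\gamma_j\in\Gamma$, where
\[
C=\Gamma^0x_0\cong\Gamma^0/(\Gamma^0\cap H),\qquad r=\ind(J)=[\Gamma:\Gamma^0H].
\]
The restriction of $\cE_{J^c}$ to $C$ is a collection of $\Gamma^0$-invariant series. For $\bv\in\E_{J^c}$ let $C_\bv$ be the set of roots of $\bv$ on $C$.

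\begin{Theorem}\label{mainhom}
The restriction of $\cE_{J^c}$ to $C$ is generically consistent. For any dense open $\Omega_0\subset\E_{J^c}$ and generic $\bs\in R_\cE$, the set $Z_\bs$ is a disjoint union of $\ind(J)$ translates of sets $C_{\bv_1},\ldots,C_{\bv_r}$ with $\bv_j\in\Omega_0$. If $G$ and $\Gamma$ are reductive and $X$ is spherical, then $C$ is a spherical $\Gamma^0$-variety.
\end{Theorem}

\begin{proof}
The pairs $(g,\bu)\in G\times\E_{J^c}$ such that $\bv_j=(g\gamma_j)^{-1}\bu$ lies in $\Omega_0$ for all $j$ form a dense open set. Its image under the dominant map $(g,\bu)\mapsto(gy_0,\bu)$ contains a dense open $\Omega\subset Y_J\times\E_{J^c}$. By Theorem~\ref{main}, for generic $\bs\in R_\cE$ there is such a pair with
\[
Z_\bs=Z_{gy_0,\bu}=\bigsqcup_{j=1}^r g\gamma_j\,C_{\bv_j}.
\]
If the restriction to $C$ were overdetermined, we could choose $\Omega_0$ so that all the $C_{\bv_j}$ are empty, contradicting~\eqref{pure}.

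For the last claim, choose a Borel subgroup $B\subset G$ with $Bx_0$ open in $X$. If $b\in B$ and $bx_0\in F_{y_0}$, then $b$ fixes $y_0$. Hence $(B\cap\Gamma)x_0=Bx_0\cap F_{y_0}$ is open in $F_{y_0}$. So the connected solvable group $(B\cap\Gamma)^0$ has a dense orbit in $C$, and so does any Borel subgroup of $\Gamma^0$ containing it.
\end{proof}

\subsection{The algebraic torus}

Let $X=G=(\C^*)^n$, and let $E_i$ be spanned by the monomials with exponents in a non-empty finite set $A_i\subset\Z^n$. Denote by $G_I$ the lattice generated by the differences $a-a'$ with $a,a'\in A_i$, $i\in I$, and by $\Lambda(I)$ its saturation in $\Z^n$. The non-empty fibers of $\Phi_I$ are the cosets of the subgroup $\{x\mid x^a=1\text{ for all }a\in G_I\}$, whose character group is $\Z^n/G_I$. It follows that $\tau_I$ is the rank of $G_I$, that $\ind(J)=[\Lambda(J):G_J]$, and that $C$ is the torus with character lattice $\Z^n/\Lambda(J)$. Theorem~\ref{mainhom} now gives the result of \cite{Mon17}.

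\begin{Corollary}
For generic $\bs\in R_\cE$, the set $Z_\bs$ is a disjoint union of $[\Lambda(J):G_J]$ subvarieties. Each is a translate of the zero set in $C$ of a generic system of Laurent polynomials supported on the images of the sets $A_i$, $i\notin J$, in $\Z^n/\Lambda(J)$.
\end{Corollary}

\begin{thebibliography}{CCLMZ20}

\bibitem[CCLMZ20]{CCLMZ20}
F.~Castillo, Y.~Cid-Ruiz, B.~Li, J.~Monta\~no and N.~Zhang, \emph{When are multidegrees positive?}, Adv. Math. 374 (2020); arXiv:2005.07808.

\bibitem[GKZ94]{GKZ}
I.~M. Gelfand, M.~M. Kapranov and A.~V. Zelevinsky, \emph{Discriminants, Resultants, and Multidimensional Determinants}, Birkh\"auser, 1994.

\bibitem[Jou83]{Jou83}
J.-P. Jouanolou, \emph{Th\'eor\`emes de Bertini et applications}, Progress in Mathematics 42, Birkh\"auser, 1983.

\bibitem[KK16]{KK16}
K.~Kaveh and A.~G. Khovanskii, \emph{Complete intersections in spherical varieties}, Selecta Math. 22 (2016); arXiv:1506.03155.

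\bibitem[Mon17]{Mon17}
L.~Monin, \emph{Discrete invariants of generically inconsistent systems of Laurent polynomials}, arXiv:1703.06392.

\bibitem[Mon19]{Mon19}
L.~Monin, \emph{Overdetermined systems of equations on toric, spherical, and other algebraic varieties}, arXiv:1902.05119.

\bibitem[Mum99]{Mum}
D.~Mumford, \emph{The Red Book of Varieties and Schemes}, 2nd ed., Lecture Notes in Mathematics 1358, Springer, 1999.

\bibitem[OT19]{OT19}
B.~Osserman and M.~Trager, \emph{Multigraded Cayley--Chow forms}, Adv. Math. 348 (2019); arXiv:1708.03335.

\bibitem[Stu94]{St94}
B.~Sturmfels, \emph{On the Newton polytope of the resultant}, J. Algebraic Combin. 3 (1994), 207--236.

\bibitem[Zhi24]{Zhi24}
A.~Zhizhin, \emph{Irreducibility of toric complete intersections}, arXiv:2409.00188.

\end{thebibliography}

\end{document}
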